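\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\oC{\widehat{\mathbb C}}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Square domains and the area theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonk showed that the normalized conformal map of a finitely connected domain onto a square domain is the unique solution of an explicit extremal problem. We derive this extremal property, with a remainder term, from one application of Green's formula. We also construct the map by a short convex minimization, so that neither extremal length nor the Brandt--Harrington theorem is needed.
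\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $\Om$ is a finitely connected domain in the Riemann sphere $\oC$ that contains $\infty$. A conformal map $f$ of $\Om$ into $\oC$ is \emph{normalized} if its expansion at $\infty$ has the form
\begin{equation}\label{norm}
f(z)=z+\frac{a_1}{z}+\dots .
\end{equation}
Compositions and inverses of normalized maps are normalized, and the coefficient $a_1$ is additive under composition.

Minimizing $\Re(a_1)$ over all normalized maps is the classical way to map $\Om$ onto a domain bounded by vertical slits \cite[Chapter 5]{Go}. Bonk \cite{Bo} discovered a correction to this functional that turns the slits into squares. Solynin and Vidanage \cite{SV} extended his result to rectangles. The survey \cite{N26} explains how these results relate to Koebe's problem on circle domains.

Bonk's proof has two parts. He obtains a map onto a square domain from the general uniformization theorem of Brandt \cite{Br} and Harrington \cite{Ha}. He then shows that this map is extremal by an asymptotic length-area estimate on long thin rectangles, with a second estimate for the case of equality.

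In this note we replace both estimates by a few lines in the style of the area theorem (Proposition~\ref{p:ineq}). If existence is quoted, as it is in \cite{Bo}, then this is the whole proof. We also prove existence directly, by Dirichlet's principle and the argument principle (Proposition~\ref{p:exist}).

Some notation is needed for the statement. A \emph{square} is a closed square with horizontal and vertical sides, or a point. A \emph{square domain} is a domain that contains $\infty$ and has only squares as complementary components. Given a normalized map $f$ on $\Om$, let $K_1,\dots,K_n$ be the components of $\oC\setminus f(\Om)$, and put
\[
A_j=\Area(K_j),\qquad V_j=\max_{w\in K_j}\Im(w)-\min_{w\in K_j}\Im(w).
\]

\begin{theorem}[Bonk]\label{main}
Let $\Om\subseteq\oC$ be a finitely connected domain containing $\infty$. There is exactly one normalized conformal map $f_0$ of $\Om$ onto a square domain, and $f_0$ is the unique minimizer of
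\[
\mathcal S(f)=2\pi\Re(a_1)+\sum_{j=1}^n(V_j^2-A_j)
\]
among all normalized conformal maps $f$ on $\Om$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

We write $z=x+iy$. Integrals over plane sets are taken with respect to area.

Let $g(z)=z+b_1/z+\dots$ be any normalized map of $\Om$ onto a square domain; Proposition~\ref{p:exist} below provides one. Then $\mathcal S(g)=2\pi\Re(b_1)$. If $f$ is as in \eqref{norm}, then $f\circ g^{-1}$ is a normalized map on $g(\Om)$ with coefficient $a_1-b_1$ and with the same image as $f$. Therefore
\[
\mathcal S(f)-\mathcal S(g)=\mathcal S(f\circ g^{-1}).
\]
By the next proposition, this is positive unless $f=g$. So $g$ is the unique minimizer of $\mathcal S$, and in particular there is only one such $g$. Thus the theorem follows from the two propositions.

\begin{proposition}\label{p:ineq}
Let $\Om$ be a square domain whose complementary squares have side lengths $l_1,\dots,l_n\ge0$. Let $f$ be a normalized conformal map on $\Om$, with $K_j$ corresponding to the $j$th square. Then
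\begin{equation}\label{ineq}
\mathcal S(f)\ge\int_\Om|f'-1|^2+\sum_{j=1}^n(V_j-l_j)^2 .
\end{equation}
In particular, $\mathcal S(f)>0$ unless $f$ is the identity.
\end{proposition}

\begin{proof}
Write $f=u+iv$. For small $\eps>0$, enlarge the $j$th square about its center to side length $l_j+\eps$, and let $\gamma_j$ be its counterclockwise boundary. Let $\Om_\eps$ be the region outside these curves. We apply Green's formula to $f(z)-z$. This function is holomorphic at $\infty$, so only the curves $\gamma_j$ contribute:
\begin{align*}
\int_{\Om_\eps}|f'-1|^2&=-\sum_j\int_{\gamma_j}(u-x)\,d(v-y)\\
&=\sum_j\int_{\gamma_j}\bigl[(u\,dy+v\,dx)-u\,dv-x\,dy-2v\,dx\bigr].
\end{align*}
Here we used $\int_{\gamma_j}x\,dv=-\int_{\gamma_j}v\,dx$. For the four terms we have
\begin{gather*}
\sum_j\int_{\gamma_j}(u\,dy+v\,dx)=\Im\sum_j\int_{\gamma_j}f\,dz=2\pi\Re(a_1),\qquad
\int_{\gamma_j}u\,dv\ge A_j,\\
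\int_{\gamma_j}x\,dy=(l_j+\eps)^2,\qquad
-\int_{\gamma_j}v\,dx\le(l_j+\eps)\Bigl(\max_{\gamma_j}v-\min_{\gamma_j}v\Bigr).
\end{gather*}
The first relation is the residue theorem. The second and third integrals are the areas enclosed by the positively oriented Jordan curves $f(\gamma_j)$ and $\gamma_j$, and $f(\gamma_j)$ surrounds $K_j$. The last holds because $-\int_{\gamma_j}v\,dx$ is the integral of $v$ over the top side minus its integral over the bottom side.

As $\eps\to0$, the curve $f(\gamma_j)$ eventually lies in any given neighborhood of $K_j$. Hence
\[
\int_\Om|f'-1|^2\le2\pi\Re(a_1)+\sum_j(2l_jV_j-l_j^2-A_j)=\mathcal S(f)-\sum_j(V_j-l_j)^2.\qedhere
\]
\end{proof}

It remains to supply the map $g$.

\begin{proposition}\label{p:exist}
Every finitely connected domain $\Om\subseteq\oC$ containing $\infty$ has a normalized conformal map onto a square domain.
\end{proposition}

\begin{proof}
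Complementary components that are points can be added to $\Om$, and their images deleted afterwards. If no component is left, we take the identity. Otherwise we apply the Riemann mapping theorem to the exterior of each component in turn. So we may assume that $\Om$ is bounded by disjoint analytic Jordan curves $\Gamma_1,\dots,\Gamma_n$. For small $\eps>0$, let $\Gamma_j^\eps\subseteq\Om$ be the parallel curve at distance $\eps$ from $\Gamma_j$, and let $\Om_\eps$ be the region outside the curves $\Gamma_j^\eps$. All these curves are oriented counterclockwise.

\smallskip
\emph{Step 1: a minimum problem.}
Let $\mathcal H$ be the space of real functions that belong to the Sobolev space $W^{1,2}(\Om\cap\{|z|<R\})$ for all large $R$. Each $\phi\in\mathcal H$ has a trace in $L^2(\Gamma_j)$. Its essential supremum minus its essential infimum is
\begin{equation}\label{osc}
\osc_j\phi=\sup_{\alpha,\beta}\int_{\Gamma_j}(\alpha-\beta)\,\phi\,ds,
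\end{equation}
where $\alpha$ and $\beta$ range over the smooth probability densities on $\Gamma_j$.

Fix a smooth real function $p$ on $\C$ with $p=0$ near $\C\setminus\Om$ and $p=x$ near $\infty$. The vector field $X=(-p_y,p_x)$ is divergence free, vanishes near $\partial\Om$, and equals $\nabla y$ near $\infty$. We minimize
\[
E(v)=\int_\Om|\nabla v-X|^2+\sum_j(\osc_jv)^2,\qquad v\in\mathcal H .
\]
Note that $E(y)<\infty$. By Poincar\'e's inequality, a minimizing sequence is bounded in each of the above Sobolev spaces once suitable constants are added. So a subsequence converges weakly in all of them. The integral in $E$ is weakly lower semicontinuous, and by \eqref{osc} so is each $\osc_j$. Hence the limit $v$ is a minimizer. Put $l_j=\osc_jv$.

Let $\phi\in\mathcal H$ have bounded support and finite oscillations. Then $\int_\Om X\cdot\nabla\phi=0$, and $\osc_j(v+t\phi)\le l_j+t\osc_j\phi$ for $t>0$. The first-order terms in $E(v+t\phi)\ge E(v)$ give
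\begin{equation}\label{var}
-\int_\Om\nabla v\cdot\nabla\phi\le\sum_jl_j\osc_j\phi .
\end{equation}
Equality holds if $\phi=v$ near $\partial\Om$, since then $\osc_j(v+t\phi)=(1+t)l_j$ for small $t$ of either sign.

\smallskip
\emph{Step 2: the function $f$.}
By \eqref{var} for $\pm\phi$, we have $\int_\Om\nabla v\cdot\nabla\phi=0$ whenever $\phi\in C_c^\infty(\C)$ is constant near each $\Gamma_j$. So $v$ is harmonic by Weyl's lemma, and its flux through each $\Gamma_j^\eps$ is zero. Hence $v$ is the imaginary part of a holomorphic function $f=u+iv$ on $\Om\cap\C$. Since $|\nabla u|=|\nabla v|$ and $\partial\Om$ is smooth, $u\in\mathcal H$.

Near $\infty$ the function $|f'-1|=|\nabla v-X|$ is square integrable, so the Laurent series of $f'-1$ contains only powers $z^{-k}$ with $k\ge2$. After we subtract a constant, $f$ has the form \eqref{norm}.

\smallskip
\emph{Step 3: the squares.}
The Cauchy--Riemann equations give $(\nabla v\cdot\nabla\phi)\,dx\wedge dy=d(u\,d\phi)$. So Green's formula turns the left side of \eqref{var} into a boundary integral. We use this twice. First let $\phi=\chi v$, where $\chi\in C_c^\infty(\C)$ equals $1$ near $\partial\Om$. The equality case of \eqref{var} reads
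\begin{equation}\label{area}
\lim_{\eps\to0}\sum_j\int_{\Gamma_j^\eps}u\,dv=\sum_jl_j^2 .
\end{equation}
Next, for $\alpha,\beta$ as in \eqref{osc}, choose $\phi\in C_c^\infty(\C)$ with $d\phi=(\alpha-\beta)\,ds$ along $\Gamma_j$ and $\phi=0$ on the other boundary curves. The integrals of $\alpha$ and $\beta$ over any arc lie in $[0,1]$, so $\osc_j\phi\le1$. Now \eqref{var} gives
\[
\int_{\Gamma_j}(\alpha-\beta)\,u\,ds=\int_{\Gamma_j}u\,d\phi\le l_j .
\]
Thus $\osc_ju\le l_j=\osc_jv$, and the trace of $f$ on $\Gamma_j$ lies almost everywhere in a square $Q_j$ of side length $l_j$. It follows that
\begin{equation}\label{cluster}
\operatorname{dist}(f(z),Q_j)\to0\quad\text{as }z\to\Gamma_j .
\end{equation}
Indeed, suppose $h\in\{\pm u,\pm v\}$ has trace at most $M$ on $\Gamma_j$. On the ring between $\Gamma_j$ and a fixed $\Gamma_j^\eps$, let $\omega$ be harmonic with boundary values $0$ on $\Gamma_j$ and $1$ on $\Gamma_j^\eps$. For large $C$ we have $h\le M+C\omega$ on the boundary of the ring, and hence inside, by the maximum principle for harmonic functions in $W^{1,2}$ \cite[Theorem 8.1]{GT}. So $\limsup_{z\to\Gamma_j}h(z)\le M$.

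\smallskip
\emph{Step 4: counting preimages.}
For $w\in\C$, let $N(w)$ and $N_\eps(w)$ be the numbers of zeros of $f-w$ in $\Om$ and in $\Om_\eps$, with multiplicity. The only pole of $f$ is the simple pole at $\infty$. By the argument principle, $1-N_\eps(w)$ is the sum of the winding numbers of the curves $f\circ\Gamma_j^\eps$ about $w$, provided $w$ is on none of them.

This has two consequences. First, by \eqref{cluster} we have $N=1$ outside $Q=Q_1\cup\dots\cup Q_n$. Second, the integral of the winding number of a smooth closed curve is its signed area, so
\[
\int_\C(1-N_\eps)=\sum_j\int_{\Gamma_j^\eps}u\,dv .
\]
Since $N_\eps$ increases to $N$ as $\eps\to0$, monotone convergence and \eqref{area} give
\[
\Area(Q)-\int_QN=\int_\C(1-N)=\sum_jl_j^2\ge\Area(Q).
\]
Hence $N=0$ almost everywhere on $Q$.

The set $\{N\ge2\}$ is open and has area zero, so it is empty and $f$ is conformal. The open set $f(\Om)$ meets $Q$ in a set of area zero, so it misses each $Q_j$ with $l_j>0$. It also misses any $Q_j$ that is a point, by \eqref{cluster} and the continuity of $f^{-1}$. Therefore $f(\Om)=\oC\setminus Q$. Like $\Om$, this domain has $n$ complementary components. So the $n$ squares $Q_j$ are disjoint, and $f(\Om)$ is a square domain.
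\end{proof}

This establishes Theorem~\ref{main}.

\section{Remarks}\label{s:rem}

1.\ Applying \eqref{ineq} to $f\circ f_0^{-1}$ and changing variables, we get a quantitative form of Theorem~\ref{main}. For every normalized $f$ on $\Om$,
\[
\mathcal S(f)-\mathcal S(f_0)\ge\int_\Om|f'-f_0'|^2+\sum_{j=1}^n(V_j-l_j)^2,
\]
where $l_j$ is the side length of the complementary square of $f_0(\Om)$ that corresponds to $K_j$.

\smallskip
2.\ The reduction to a square domain at the start of Section~\ref{s:proof} is taken from \cite{Bo}. Computing a Dirichlet integral by Green's formula is the classical method behind Gronwall's area theorem, and it is also standard for slit maps. On a vertical slit the term $\int v\,dx$ vanishes. Proposition~\ref{p:ineq} rests on the observation that on a square this term is bounded by $l_jV_j$.

\smallskip
3.\ The idea of constructing the square map from a real potential is not new. Bonk suggested, without carrying it out, that a variational problem for the imaginary part should give existence \cite[Section 3, Remark 2]{Bo}. Earlier, in a preprint version of \cite{Sch}, Schramm had obtained maps of countably connected domains onto square domains from the potential of an extremal metric for transboundary extremal length. Ntalampekos \cite{N18} minimizes sums of squared oscillations to uniformize carpets. Heikkil\"a, Pandey, and Rajala \cite{HPR} study the analogue of $E$ for quadrilaterals, with general exponents. I have not seen Schramm's preprint or the text of \cite{SV}, and rely on the descriptions in \cite{HPR} and \cite{N26}.

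Prescribing the pole through an auxiliary function such as $p$ is a standard device in Dirichlet's principle; see \cite{Cou}. Winding numbers and an area comparison are used for a convex relaxation of a different mapping problem in \cite{DLS}. What keeps the proof of Proposition~\ref{p:exist} short is that \eqref{var} bounds the oscillation of $u$ directly. One area count then gives both the injectivity of $f$ and the shape of its image.

\smallskip
4.\ Let $\lambda>0$, and replace $V_j^2$ by $\lambda V_j^2$ in $\mathcal S$ and $(\osc_jv)^2$ by $\lambda(\osc_jv)^2$ in $E$. Both proofs go through with rectangles of height $l_j$ and width $\lambda l_j$ in place of the squares, and the sum in \eqref{ineq} acquires the factor $\lambda$. This is the setting of \cite{SV}.

\end{document}
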